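\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\h}{\dot H^1}
\newcommand{\hr}{\dot H^1_{rad}}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Energy-critical INLS without a rigidity condition]{Scattering for the focusing energy-critical inhomogeneous NLS without a rigidity condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $iu_t+\Delta u+g|u|^{4-2b}u=0$ in $\h(\R^3)$, where $g$ is any measurable function with $0\le g\le g_s|x|^{-b}$. We prove global well-posedness and scattering below the ground state of the coefficient $g_s|x|^{-b}$, for all $0<b<2$ in the radial case and for $1\le b<2$ without symmetry. No monotonicity or regularity of $g$ is assumed. This removes the rigidity, variational and derivative conditions from a theorem of Cho, Hong and Lee. The main tool is a strengthened Hardy--Sobolev inequality with the same sharp constant, which makes the virial identity coercive without differentiating $g$. For three classes of coefficients we also reach the variational threshold of $g$ itself.
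\end{abstract}

\maketitle

\section{Introduction}

Let $0<b<2$ and $p=5-2b$. This paper concerns the Cauchy problem
\begin{equation}\label{main}
iu_t+\Delta u+g|u|^{p-1}u=0\ \text{ in }\R^{1+3},\qquad u(0)=\vp\in\h(\R^3).
\end{equation}
Put $q=p+1$ and $p_0=\frac{p-1}2=2-b$. The energy is
$$
E_g(v)=\frac12\|v\|_{\h}^2-\frac1q\int g|v|^q\,dx,\qquad \|v\|_{\h}=\|\nabla v\|_{L^2}.
$$
Our standing assumption is that $g$ is measurable and
\begin{equation}\label{size}
h(x):=|x|^bg(x)\ge0,\qquad 0<g_s:=\|h\|_{L^\infty}<\infty .
\end{equation}
The scaling $u\mapsto\lambda^{1/2}u(\lambda^2t,\lambda x)$ preserves the $\h$ norm and replaces $h$ by $h(\lambda\,\cdot)$, so this class of equations is energy-critical.

We work in $\HH=\h$, or in $\HH=\hr$ with $g$ radial; the latter is called the \emph{radial case}. We call \eqref{main} globally well-posed at $\vp\in\HH$ if there is a solution $u\in C(\R;\HH)$, every solution in $C(I;\h)$ with the same data agrees with $u$, and the map from data in $\HH$ to solutions in $C(I;\h)$ is continuous at $\vp$ for compact $I$. The solution scatters if $e^{-it\Delta}u(t)$ converges in $\h$ as $t\to\pm\infty$.

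The ground state for the coefficient $|x|^{-b}$ is $Q_b=\big(1+\frac{|x|^{p_0}}{p_0+1}\big)^{-1/p_0}$. By Lieb \cite{lieb} it is an optimizer of the Hardy--Sobolev inequality
\begin{equation}\label{hs}
\int|x|^{-b}|v|^q\,dx\le C_b\|v\|_{\h}^q,\qquad C_b=\|Q_b\|_{\h}^{-2p_0}.
\end{equation}
Its energy for that coefficient is $E_*=\frac{p_0}q\|Q_b\|_{\h}^2$.

Cho, Hong and Lee \cite{chl} used the method of Kenig and Merle \cite{km} to prove radial scattering for $0<b<\frac43$, when $E_g(\vp)<E_g(Q_b)$ and $g_s^{1/p_0}\|\vp\|_{\h}^2<\|Q_b\|_{\h}^2$. They require $g\in C^1(\R^3\setminus\{0\})$, the bound $|\nabla g|\les|x|^{-b-1}$, the variational condition
\begin{equation}\label{var}
g_s^{1/p_0}(p_0+1-g_i)\le p_0,\qquad g_i=\inf h,
\end{equation}
and the rigidity condition
\begin{equation}\label{rig}
x\cdot\nabla h\ge0 .
\end{equation}
Cho and Lee \cite{cl} treated $\frac43\le b<\frac32$ under conditions of the same kind. For $g=|x|^{-b}$ the radial assumption was removed by Guzm\'an and Murphy \cite{gm} when $b=1$, by Guzm\'an and Xu \cite{gx} when $b\le\frac43$, and by Park \cite{park} when $b<\frac32$. Park also records an independent result of Liu and Zhang. Lee \cite{lee} obtained local and small data results for $\frac32\le b<\frac{11}6$. For the non-radial problem with $b=0$ and $g=1$ see Su and Zhao \cite{sz}.

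The coefficients in all these large data results satisfy \eqref{rig}, which gives a sign to the term containing $\nabla g$ in the virial identity. Our main result shows that a bound on the size of $g$ is enough.

\begin{thm}\label{thm1}
Let $g$ satisfy \eqref{size}, and assume one of the following:
\begin{enumerate}
\item[(a)] $0<b<2$, and we are in the radial case;
\item[(b)] $1\le b<2$.
\end{enumerate}
Suppose that $\vp\in\HH$,
\begin{equation}\label{cond1}
g_s^{1/p_0}E_g(\vp)<E_*,\qquad g_s^{1/p_0}\|\vp\|_{\h}^2<\|Q_b\|_{\h}^2 .
\end{equation}
Then \eqref{main} is globally well-posed at $\vp$. The solution conserves energy, belongs to $L^{10}(\R^{1+3})$, and scatters.
\end{thm}

Under \eqref{var} we have $E_g(Q_b)\le\frac{p_0+1-g_i}q\|Q_b\|_{\h}^2\le g_s^{-1/p_0}E_*$. Thus case (a) contains Theorem 1.1 of \cite{chl}. The threshold is sharp for the class \eqref{size}: if $g=g_s|x|^{-b}$, the stationary solution $g_s^{-1/(p-1)}Q_b$ gives equality in both parts of \eqref{cond1}.

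For a particular $g$ the natural threshold may be higher. It is determined by
$$
C_g=\sup\Big\{\int g|v|^q\,dx:\ v\in\HH,\ \|v\|_{\h}=1\Big\}\le g_sC_b .
$$

\begin{thm}\label{thm2}
Let $0<b<2$, let $g$ satisfy \eqref{size}, and assume one of the following:
\begin{enumerate}
\item[(c)] $h\in C^1(\R^3\setminus\{0\})$ and \eqref{rig} holds;
\item[(d)] $h\in C^2(\R^3\setminus\{0\})$ and $(x\cdot\nabla)^2h+(p^2-1)h\ge0$;
\item[(e)] we are in the radial case and $g_s\le(p-1)(4\pi)^{p_0}C_g$.
\end{enumerate}
Then the conclusions of Theorem \ref{thm1} hold for all $\vp\in\HH$ with
\begin{equation}\label{cond2}
E_g(\vp)<\frac{p_0}q\,C_g^{-1/p_0},\qquad \|\vp\|_{\h}^2<C_g^{-1/p_0}.
\end{equation}
\end{thm}

If $C_g$ is attained, a multiple of a maximizer is a stationary solution giving equality in \eqref{cond2}. For the cubic equation ($b=1$), case (d) includes $g=(1+|x|^2)^{-\beta/2}$ with $1<\beta\le16$, for which \eqref{rig} fails. Case (e) then includes every measurable radial $g$ with $g_s\le3g_i$.

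Two questions are not settled here: Theorem \ref{thm1} for non-radial data and general $g$ when $0<b<1$, and the threshold \eqref{cond2} for general $g$.

The main new ingredient is Proposition \ref{key}. The rest of the proof turns it into scattering without taking a spatial derivative of the nonlinearity, and draws on several known ideas. Replacing space derivatives by time derivatives goes back to Kato \cite{kato}, and for fractional orders to Pecher \cite{pecher}; see also \cite{nw}. Lorentz spaces were applied to \eqref{main} in \cite{at}. We average virial identities over scales as in \cite{dm}. We count concentrations by the argument of Bourgain \cite{bourgain} and Tao \cite{tao}, which Park \cite{park0} adapted to the radial defocusing inhomogeneous equation. The backward propagation of concentration is modelled on \cite{taons}.

\medskip
\noindent\textbf{Notations.}

\noindent$\bullet$ Replacing $(u,g)$ by $(g_s^{1/(p-1)}u,g/g_s)$, we assume from now on that $g_s=1$.

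\noindent$\bullet$ $L^{r,m}$ is the Lorentz space, and $X(I)=L_I^\infty L_x^2\cap L_I^2L_x^{6,2}\subset L^{10/3}_{I,x}$. For $N\in2^{\mathbb Z}$, $P_N$ is the Littlewood--Paley projection to $N/2\le|\xi|\le2N$.

\noindent$\bullet$ We write $D_\tau u(t)=u(t+\tau)-u(t)$, $\Omega_R=\{R\le|x|<2R\}$, and
$$
U[v]=|x|^{-b}|v|^{p-1},\qquad a_R(v)=\Big(\int_{\Omega_R}|x|^{-b}|v|^q\,dx\Big)^{1/q}\quad(R\in2^{\mathbb Z}).
$$

\section{Local theory}\label{sec-local}

We use the H\"older, Young and Hardy--Littlewood--Sobolev inequalities in Lorentz spaces \cite{oneil}, and the embeddings $\h\subset L^{6,2}$ and $L^{6/5,2}\subset\dot H^{-1}$. Real interpolation of the usual dispersive estimate gives
\begin{equation}\label{disp}
\|e^{it\Delta}f\|_{L^{r,m}}\les|t|^{-3(\frac12-\frac1r)}\|f\|_{L^{r',m}}\qquad(2<r<\infty,\ 1\le m\le\infty).
\end{equation}
The Strichartz estimates \cite{kt} give $\|e^{it\Delta}f\|_{L^{10}_{t,x}}\les\|f\|_{\h}$ and, for $t_0\in I$,
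\begin{equation}\label{str}
\|v\|_{X(I)}\les\|v(t_0)\|_{L^2}+\|iv_t+\Delta v\|_{L_I^1L_x^2+L_I^2L_x^{6/5,2}}.
\end{equation}

\subsection{Truncated equations}
For $0<n\le\infty$ consider
\begin{equation}\label{trunc}
iu_t+\Delta u+F=0,\qquad F=F(u)=h\min(U[u],n)\,u,
\end{equation}
with energy
$$
E_n(v)=\frac12\|v\|_{\h}^2-\int h\int_0^{|v|}\min(|x|^{-b}\sigma^{p-1},n)\,\sigma\,d\sigma\,dx\ \ge E_g(v).
$$
The case $n=\infty$ is \eqref{main}. For all $n$,
\begin{equation}\label{lip}
|F(v)|\le U[v]|v|,\qquad |F(v)-F(\tilde v)|\le p\,(U[v]+U[\tilde v])|v-\tilde v|.
\end{equation}

If $n<\infty$, then $F$ is globally Lipschitz on $L^2$. So each $\vp\in H^2\cap\HH$ gives a unique solution $u\in C(\R;L^2)$, which is radial in the radial case. Duhamel's formula gives $\|u(\tau)-\vp\|_{L^2}=O(|\tau|)$ as $\tau\to0$. By Gronwall's inequality for $D_\tau u$ we get $u_t\in L^\infty_{loc}L^2$. Hence $u\in L^\infty_{loc}H^2\cap C(\R;H^1)$, and $\frac d{dt}E_n(u)=\operatorname{Re}\langle iu_t,u_t\rangle=0$.

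A \emph{weak solution} of \eqref{trunc} is a bounded, weakly continuous map $u:I\to\h$ that solves the equation in distributions. It satisfies Duhamel's formula in $\h+\dot H^{-1}$. In the rest of this section we use only $0\le h\le1$, so free solutions are included. Constants may depend on $b$ and $\|u\|_{L^\infty\h}$. By H\"older's inequality,
\begin{equation}\label{basic}
\|U[u(t)]\|_{L^{3/2,\infty}}+\|F(t)\|_{L^{6/5,2}}+\|u_t(t)\|_{\dot H^{-1}}\les1 .
\end{equation}
Interpolating between $\dot H^{-1}$ and $\h$, and then between $L^2$ and $L^6$, we obtain
\begin{equation}\label{holder}
\|D_\tau u\|_{L^2_x}\les|\tau|^{\frac12},\qquad\|D_\tau u\|_{L_x^{10/3}}\les|\tau|^{\frac15},\qquad a_R(D_\tau u)\les(|\tau|/R^2)^{\frac b{2q}}.
\end{equation}

A \emph{cell} is a set $[kR^2,(k+1)R^2)\times\{R\}$ with $k\in\mathbb Z$ and $R\in2^{\mathbb Z}$.

\begin{lem}\label{cells}
Let $u$ be a weak solution on $\R$ and let $\eta>0$. At most $C(\eta)\|u\|_{L^{10}_{t,x}}^{10}$ cells contain a point $(t,R)$ with $a_R(u(t))\ge\eta$.
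\end{lem}

\begin{proof}
Let $I\times\{R\}$ be such a cell. By \eqref{holder}, $a_R(u)\ge\eta/2$ on a subinterval of length $c(\eta)R^2$. Since $a_R(v)\les R^{1/5}\|v\|_{L^{10}(\Omega_R)}$, we get $\|u\|_{L^{10}(I\times\Omega_R)}\ge c(\eta)$. The sets $I\times\Omega_R$ are disjoint.
\end{proof}

\subsection{Differences of solutions}

\begin{lem}\label{pot}
Let $v$ be measurable and $U=U[v]$. There is $\theta=\theta(b)>0$ such that, for all $L>0$ and $R_0\in2^{\mathbb Z}$,
\begin{align}
\|U\|_{L^{3/2,\infty}}&\les\sup_Ra_R(v)^{p-1},\label{pot1}\\
\|U\one_{\{U>L\}}\|_{L^{3/2,\infty}}&\les\sup_{R<R_0}a_R(v)^{p-1}+(LR_0^2)^{-\theta}\sup_Ra_R(v)^{p-1}.\label{pot2}
\end{align}
\end{lem}

\begin{proof}
Let $m=q/(p-1)>\frac32$. Chebyshev's inequality gives
$$
|\{U>\lambda\}\cap\Omega_R|\les R^3\min\big(1,\,a_R(v)^{p-1}\lambda^{-1}R^{-2}\big)^m .
$$
Summing over $R$ proves \eqref{pot1}. For \eqref{pot2}, apply \eqref{pot1} to $v\one_{\{|x|<R_0\}}$. The sum over $R\ge R_0$ is $O(\lambda^{-m}R_0^{3-2m}\sup_Ra_R^q)$. Using this for $\lambda\ge L$ gives the last term, with $\theta=\frac{2m}3-1$.
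\end{proof}

Fix a sufficiently small $\ve_0=\ve_0(b)>0$. We say that a nonnegative $\Lambda\in L^1(I)$ \emph{controls} $u$ if
$$
\big\|U[u(t)]\one_{\{U[u(t)]>\Lambda(t)\}}\big\|_{L^{3/2,\infty}}\le\ve_0\qquad(t\in I).
$$

\begin{lem}\label{diff}
If $\Lambda$ controls two weak solutions $u,\tilde u$ of \eqref{trunc} on $I$, then
$$
\|u-\tilde u\|_{X(I)}\le C(\|\Lambda\|_{L^1})\inf_{t\in I}\|u(t)-\tilde u(t)\|_{L^2}.
$$
\end{lem}

\begin{proof}
We may assume that the right side is finite. Then $u-\tilde u\in X(J)$ for compact $J\subset I$, by \eqref{holder}. For $t_0\in J$, \eqref{str} and \eqref{lip} give
$$
\|u-\tilde u\|_{X(J)}\le C\|u(t_0)-\tilde u(t_0)\|_{L^2}+C(\ve_0+\|\Lambda\|_{L^1(J)})\|u-\tilde u\|_{X(J)}
$$
with $C=C(b)$. Divide $I$ into intervals on which $\int\Lambda\le\ve_0$, absorb the last term, and iterate.
\end{proof}

\begin{cor}\label{uniq}
Solutions of \eqref{main} are unique in $C(I;\h)$.
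\end{cor}

\begin{proof}
We may take $I$ compact. The orbit of a solution is then compact in $\h$, so $\sup_{t\in I}a_R(u(t))\to0$ as $R\to0$. By \eqref{pot2}, every large constant controls $u$. Apply Lemma \ref{diff}.
\end{proof}

\section{Variational estimates}\label{sec-var}

Let $d\omega$ be the uniform probability measure on $S^2$, and let $\iint$ denote integration over $\R\times S^2$ with respect to $ds\,d\omega$. To $v\in\h$ we associate
\begin{equation}\label{cyl}
w(s,\omega)=e^{s/2}|v(e^s\omega)|,\qquad K(w)=\iint\Big(w_s^2+\frac{w^2}4+|\nabla_\omega w|^2\Big).
\end{equation}
Then $4\pi K(w)=\|\nabla|v|\|_{L^2}^2\le\|v\|_{\h}^2$ and $\int|x|^{-b}|v|^q=4\pi\iint w^q$.

\subsection{A strengthened Hardy--Sobolev inequality}

\begin{prop}\label{key}
Let $v\in\h$. If $v$ is radial, or if $1\le b<2$, then
\begin{equation}\label{keyineq}
\int|x|^{-b}|v|^p\Big(x\cdot\nabla|v|+\frac32|v|\Big)_+dx\le C_b\|v\|_{\h}^q .
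\end{equation}
\end{prop}

Without the positive part, the left side equals that of \eqref{hs}. Put $c_q=(4\pi)^{p_0}C_b$. In the variables \eqref{cyl} the left side of \eqref{keyineq} is $4\pi\iint w^p(w_s+w)_+$. Since $\iint w^pw_s=0$, it suffices to prove
\begin{equation}\label{keycyl}
\iint w^q+\iint w^p(-w_s-w)_+\le c_qK(w)^{q/2}.
\end{equation}

For nonnegative $f\in H^1(\R)$ we have
\begin{equation}\label{1d}
\int f^q\le c_qK(f)^{q/2},\qquad\|f\|_{L^\infty}^2\le\int f|f'|\le K(f).
\end{equation}
Here $c_q$ is the best constant, because $Q_b$ is radial. The second inequality therefore shows that $c_q$ is nonincreasing in $q$. Since $Q_1=(1+|x|/2)^{-1}$ has $\|Q_1\|_{\h}^2=8\pi/3$, it follows that
\begin{equation}\label{cq}
c_q\ge c_4=\tfrac32\qquad(2<q\le4).
\end{equation}

\begin{lem}\label{stretch}
For nonnegative $f\in H^1(\R)$ let $K_0=K(f)-\int(|f'|-f/2)_+^2$. Then
$$
\int f^p\max(f,2|f'|)\le c_qK_0^{q/2},\qquad\|f\|_{L^\infty}^2\le K_0 .
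$$
\end{lem}

\begin{proof}
Approximating $f$ by $f+\ve e^{-|s|}$, we may assume $f>0$. Let $\ell=\max(1,2|f'|/f)$ and $\sigma(s)=\int_0^s\ell$. This is a locally absolutely continuous increasing bijection of $\R$ with Lipschitz inverse. Define $\tilde f(\sigma(s))=f(s)$. Then
$$
\int\tilde f^q\,d\sigma=\int f^p\max(f,2|f'|)\,ds,\qquad K(\tilde f)=\int\Big(\frac{f'^2}\ell+\frac{\ell f^2}4\Big)ds .
$$
Where $\ell>1$, the last integrand is $f|f'|=f'^2+f^2/4-(|f'|-f/2)^2$. Thus $K(\tilde f)=K_0$. Apply \eqref{1d} to $\tilde f$.
\end{proof}

In the non-radial case we need two inequalities on $(S^2,d\omega)$, whose Lebesgue norms we denote by $\|\cdot\|_r$. Let $G=\sum_kG_k$ be the expansion of a function in spherical harmonics. The sharp fractional Sobolev inequality \cite{beckner,lieb} is the first inequality in
\begin{equation}\label{beck}
\|G\|_4^2\le\sum_{k\ge0}(2k+1)\|G_k\|_2^2\le\|G\|_2^2+\|\nabla_\omega G\|_2^2 .
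\end{equation}
The second follows from $2k\le k(k+1)$. Next, the isoperimetric inequality on $S^2$ says that a set $S$ of measure $m$ has normalized perimeter at least $\sqrt{m(1-m)}=\|\one_S-m\|_2$. By the coarea formula and Minkowski's inequality, for real $G$,
\begin{equation}\label{iso}
\Big\|G-\int G\,d\omega\Big\|_2\le\|\nabla_\omega G\|_1 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{key}]
If $w$ does not depend on $\omega$, the left side of \eqref{keycyl} is $\int w^p\max(w,-w')$, and Lemma \ref{stretch} applies.

Now let $1\le b<2$, so that $1<p\le3$. Both sides of \eqref{keycyl} are continuous in $H^1(\R\times S^2)$, since $2<2p\le6$. We may thus assume that $w\ge0$ is smooth and compactly supported, and that $K(w)=1$. Put $f(s)=\|w(s)\|_2$, let $K_0$ be as in Lemma \ref{stretch}, and set
$$
\mathsf A=\iint(|w_s|-w/2)_+^2,\qquad\mathsf B=\iint|\nabla_\omega w|^2 .
$$

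\emph{Step 1: two preliminary bounds.} When $f(s)>0$, let $m$ be the point of $[-\frac12,\frac12]$ nearest to $f'/f$. Then $(|w_s|-w/2)_+\le|w_s-mw|$, and
$$
\|w_s-mw\|_2^2=\|w_s\|_2^2-f'^2+(|f'|-f/2)_+^2 .
$$
On $\{f=0\}$ we have $w=w_s=0$ and $f'=0$ almost everywhere. Integration in $s$ gives
\begin{equation}\label{budget}
K_0+\mathsf A+\mathsf B\le1 .
\end{equation}
Also, the spherical harmonic components of $w$ satisfy
$$
(2k+1)\|w_k(s)\|_2^2\le(2k+1)\int_\R\|w_k\|_2\|\partial_sw_k\|_2\le\int_\R\Big(\|\partial_sw_k\|_2^2+(k+\tfrac12)^2\|w_k\|_2^2\Big).
$$
The right sides sum to $K(w)$. Hence \eqref{beck} gives
\begin{equation}\label{trace}
\|w(s)\|_4\le1\qquad\text{for all }s.
\end{equation}

\emph{Step 2: the first term of \eqref{keycyl}.} Let $\nu=(1-K_0^{q/2})/(1-K_0)\ge1$, with $\nu=q/2$ if $K_0=1$. We know that $f^2\le K_0$ and $\|w\|_q^2\le1$. The convexity of $r\mapsto r^{q/2}$, followed by \eqref{beck}, gives
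$$
\|w\|_q^q-f^q\le\nu(\|w\|_q^2-f^2)\le\nu\|\nabla_\omega w\|_2^2 .
$$
By Lemma \ref{stretch}, \eqref{budget} and \eqref{cq},
\begin{equation}\label{step2}
\iint w^q\le c_qK_0^{q/2}+\nu\mathsf B=c_q-\nu\big(c_q(1-K_0)-\mathsf B\big)\le c_q-\tfrac32\mathsf A-\tfrac12\mathsf B .
\end{equation}

\emph{Step 3: the second term.} Let $\phi(r)=\frac12(r^3-3r)_+$. Lemma \ref{elem} in the Appendix gives the pointwise bound
$$
w^p(-w_s-w)_++\phi(w)w_s\le\tfrac32(|w_s|-w/2)_+^2+\tfrac1{18}(w^3-1)_+^2 .
$$
The term $\phi(w)w_s$ integrates to zero. By \eqref{trace} the spherical mean of $w^3$ is at most $1$. So \eqref{iso} yields
$$
\|(w^3-1)_+\|_2\le3\|w^2\nabla_\omega w\|_1\le3\|w\|_4^2\|\nabla_\omega w\|_2\le3\|\nabla_\omega w\|_2 .
$$
Therefore $\iint w^p(-w_s-w)_+\le\frac32\mathsf A+\frac12\mathsf B$. Adding \eqref{step2} proves \eqref{keycyl}.
\end{proof}

\begin{rem}
The range $b\ge1$ is optimal for non-radial functions. If $x_0\ne0$ and $0\ne v\in C_c^\infty$, the left side of \eqref{keyineq} for $\ve^{-1/2}v((x-x_0)/\ve)$ is comparable to $\ve^{b-1}$ as $\ve\to0$.
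\end{rem}

\subsection{Energy trapping and coercivity}
From now on one of (a)--(e) holds. Put $\kappa=C_b$ in cases (a), (b), and $\kappa=C_g$ in cases (c)--(e). Let
$$
y_\kappa=\kappa^{-1/p_0},\qquad m_\kappa=\frac{p_0}qy_\kappa .
$$
Both \eqref{cond1} and \eqref{cond2} now read $E_g(\vp)<m_\kappa$, $\|\vp\|_{\h}^2<y_\kappa$. If $v\in\HH$ and $y=\|v\|_{\h}^2\le y_\kappa$, then
\begin{equation}\label{coer}
E_n(v)\ge E_g(v)\ge\frac y2-\frac\kappa qy^{q/2}\ge\frac{p_0}qy .
\end{equation}
Consequently, for $0<\delta<1$, the condition
\begin{equation}\label{sub}
\|v\|_{\h}^2\le y_\kappa,\qquad E_n(v)\le(1-\delta)m_\kappa
\end{equation}
implies $\|v\|_{\h}^2\le(1-\delta)y_\kappa$. By continuity, \eqref{sub} is preserved by the $H^2$ solutions of \eqref{trunc} with $n<\infty$.

For $n<\infty$ and compactly supported $v\in H^2\cap\HH$ define
$$
\NN(v)=h\min(U[v],n)\,|v|\Big(x\cdot\nabla|v|+\frac32|v|\Big),\qquad\mathcal V(v)=\|v\|_{\h}^2-\int\NN(v)\,dx .
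$$
Let $\Phi(s,r)=\int_0^r\min(\sigma^{p-1},ne^{2s})\,\sigma\,d\sigma$ for $r\ge0$. This function is $C^1$ and convex in $r$, the ratio $\Phi/r^2$ is nondecreasing in $r$, and
\begin{equation}\label{Phi}
0\le r\Phi_r\le q\Phi\le r^q,\qquad0\le\Phi_s\le2\Phi .
\end{equation}
In the variables \eqref{cyl}, with $\Phi$ and its partial derivatives evaluated at $(s,w)$,
\begin{equation}\label{Ncyl}
\NN(v)\,dx=4\pi h\,\Phi_r\,(w_s+w)\,ds\,d\omega=4\pi h\Big(\frac d{ds}\Phi(s,w)-\Phi_s+w\Phi_r\Big)ds\,d\omega .
\end{equation}

\begin{prop}\label{vir}
For $v$ as above, $\int\NN(v)\le C(b)\kappa\|v\|_{\h}^q$. If \eqref{sub} holds, then $\mathcal V(v)\ge c\|v\|_{\h}^2$ with $c=c(b,\delta)>0$.
\end{prop}

\begin{proof}
Let $y=\|v\|_{\h}^2>0$. In cases (a) and (b), Proposition \ref{key} and $0\le h\le1$ give $\int\NN(v)\le\kappa y^{q/2}$. Under \eqref{sub} this is at most $(1-\delta)^{p_0}y$, as required.

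In the other cases put $P=4\pi q\iint h\Phi$. Then $E_n(v)=y/2-P/q$ and $0\le P\le\kappa y^{q/2}$. We claim that there is a real number $\Pi$ with
\begin{equation}\label{PPi}
\int\NN(v)\le P+\Pi,\qquad P^2+\frac q{q-2}\Pi^2\le\kappa^2y^q .
\end{equation}

In cases (c) and (d), integrate by parts in \eqref{Ncyl}. There is no boundary term, since $w=O(e^{s/2})$ as $s\to-\infty$. By \eqref{Phi},
$$
\int\NN(v)\le P-4\pi\iint h_s\Phi .
$$
In case (c) we take $\Pi=0$. In case (d) we have $h_{ss}+\mu^2h\ge0$, where $\mu=\sqrt{q(q-2)}$. Variation of constants gives
\begin{equation}\label{sturm}
h(s-\sigma,\omega)\ge h(s,\omega)\cos\mu\sigma-\mu^{-1}h_s(s,\omega)\sin\mu\sigma\qquad(|\mu\sigma|\le\pi).
\end{equation}
In particular $|h_s|\le\mu$. Take $\Pi=-4\pi\iint h_s\Phi$, multiply \eqref{sturm} by $4\pi q\Phi$, and integrate. The left side is at most $\kappa y^{q/2}$, by the definition of $C_g$ applied to a dilate of $v$. Thus $P\cos\mu\sigma+\frac q\mu\Pi\sin\mu\sigma\le\kappa y^{q/2}$. Maximizing in $\sigma$ gives \eqref{PPi}.

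In case (e) let $\psi=h\Phi_r$ and $\Pi=4\pi\int\psi w'$. The first part of \eqref{PPi} follows from \eqref{Phi} and \eqref{Ncyl}. For the second we may assume $P=\beta\kappa y^{q/2}$ with $0<\beta\le1$. Let $(\cdot,\cdot)$ be the inner product associated with $4\pi K$. Let $f$ be the positive multiple of $(-\partial_s^2+\frac14)^{-1}\psi$ for which $(f,f)=\beta^{2/q}y$. By the definition of $C_g$ and convexity,
$$
P\ge4\pi q\int h\Phi(s,f)\ge P+4\pi q\int\psi\,(f-w).
$$
Hence $(f,f-w)\le0$, and so $(w-f,w-f)\le(1-\beta^{2/q})y$. Also, \eqref{1d} and (e) give
$$
4\pi\int\psi^2\le\|w\|_{L^\infty}^{p-1}P\le(y/4\pi)^{p_0}P\le(q-2)\kappa y^{p_0}P .
$$
Since $\int\psi f'=0$, we may replace $w'$ by $(w-f)'$ in $\Pi$. The Cauchy--Schwarz inequality then gives $\Pi^2\le(q-2)\kappa^2y^q\beta(1-\beta^{2/q})$. This proves \eqref{PPi}, because $1-\beta^{2/q}\le\frac2q\log\frac1\beta\le\frac1q(\frac1\beta-\beta)$.

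The first assertion follows from \eqref{PPi}. Assume now \eqref{sub}, and put
$$
\gamma=1-P/y\in[1-(1-\delta)^{p_0},1].
$$
From $E_n(v)=\frac yq(p_0+\gamma)\le m_\kappa$ we get $y/y_\kappa\le(1+\gamma/p_0)^{-1}$. Therefore
$$
\frac{p_0+1}{p_0}\Big(\frac\Pi y\Big)^2\le\Big(1+\frac\gamma{p_0}\Big)^{-2p_0}-(1-\gamma)^2<\frac{p_0+1}{p_0}\gamma^2 .
$$
The last step is the Taylor bound $(1+\gamma/p_0)^{-2p_0}<1-2\gamma+(2+\frac1{p_0})\gamma^2$. Since $\gamma$ ranges over a compact subset of $(0,1]$, we conclude that $\mathcal V(v)/y\ge\gamma-\Pi/y\ge c(b,\delta)>0$.
\end{proof}

\section{Localized virial estimate}\label{sec-virial}

In this section and the next, $n<\infty$ and $u$ solves \eqref{trunc} with data $\vp\in H^2\cap\HH$ satisfying \eqref{sub}. Constants may depend on $b,\kappa,\delta$. They do not depend on $n$, on $\vp$, or otherwise on $g$.

\begin{prop}\label{mor}
For every bounded interval $J$, every $R>0$ and every integer $L\ge1$,
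$$
\int_J\int_{|x|\le R}\frac{|u|^2}{|x|^2}\,dx\,dt\les4^LR^2+\frac{|J|}L .
$$
\end{prop}

\begin{proof}
Fix a smooth radial function $0\le\zeta_1\le1$ that equals $1$ for $|x|\le1$ and $0$ for $|x|\ge2$. Write $\zeta=\zeta_R=\zeta_1(\cdot/R)$ and $W=\zeta^2x$. Set
$$
Z_R(t)=\operatorname{Im}\int\bar u\,W\cdot\nabla u\,dx,\qquad e_R(t)=\int_{\Omega_R}\Big(|\nabla u|^2+\frac{|u|^2}{|x|^2}\Big)dx .
$$
Hardy's inequality gives $|Z_R|\les R^2$ and $\sum_je_{2^jR}\les1$. Sobolev's inequality on $\Omega_R$ gives $\int_{\Omega_R}|x|^{-b}|u|^q\les e_R$. For almost every $t$, the equation yields
\begin{align*}
Z_R'&=-2\operatorname{Re}\int(\Delta\bar u+\bar F)\Big(W\cdot\nabla u+\frac12u\operatorname{div}W\Big)\\
&=2\operatorname{Re}\int\partial_jW_k\,\partial_j\bar u\,\partial_ku-\frac12\int|u|^2\Delta\operatorname{div}W-\int h\min(U[u],n)\operatorname{div}(|u|^2W)\\
&=2\|\zeta u\|_{\h}^2-2\int\zeta^2\NN(u)+O(e_R).
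\end{align*}
We claim that
\begin{equation}\label{cut}
\int\big(\zeta^2\NN(u)-\NN(\zeta u)\big)\le Ce_R .
\end{equation}
The integrand vanishes outside $\Omega_R$ and is $O(|x|^{1-b}|u|^p|\nabla u|+|x|^{-b}|u|^q)$. This proves \eqref{cut} in the radial case, where $|x|^{1/2}|u|\les1$, and in case (b), where $2p\le6$. In cases (c) and (d) put $\Psi=\zeta^2\Phi(s,w)-\Phi(s,\zeta w)$. Then $0\le\Psi\le w^q$, and $\Psi$ vanishes outside $\Omega_R$. By \eqref{Phi} and \eqref{Ncyl}, the integral in \eqref{cut} equals $-4\pi\iint h_s\Psi+O(e_R)$. The claim follows, since $h_s\ge-\sqrt{q(q-2)}$ in both cases. Thus $Z_R'\ge2\mathcal V(\zeta u)-Ce_R$.

The functions $\zeta u$ and $(1-\zeta)u$ have squared $\h$ norm at most $(1-\delta)y_\kappa+Ce_R$, and
$$
E_n(\zeta u)+E_n((1-\zeta)u)\le E_n(u)+Ce_R .
$$
If $e_R$ is below a small constant, then $E_n((1-\zeta)u)\ge0$ by \eqref{coer}. So $\zeta u$ satisfies \eqref{sub} with $\delta/2$, and Proposition \ref{vir} gives $\mathcal V(\zeta u)\ge c\|\zeta u\|_{\h}^2$. Otherwise the first assertion of that proposition gives $\mathcal V(\zeta u)\ge\|\zeta u\|_{\h}^2-Ce_R$. In either case, by Hardy's inequality,
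$$
Z_R'\ge c\int_{|x|\le R}\frac{|u|^2}{|x|^2}\,dx-Ce_R .
$$
Apply this with $2^jR$ in place of $R$, average over $0\le j<L$, and integrate over $J$.
\end{proof}

\section{Uniform space-time bounds}\label{sec-bounds}

\subsection{Propagation of concentration}
Given $\eta>0$, we call $(t,R)\in\R\times2^{\mathbb Z}$ a \emph{concentration point} if $a_R(u(t))\ge\eta$.

\begin{lem}\label{back}
For every sufficiently small $\eta$ there is $B=B(\eta)\ge1$ with the following property. If $(t,R)$ is a concentration point with $t\ge0$, then either $a_R(e^{it\Delta}\vp)\ge\eta/2$, or there is a concentration point $(t',R')$ with $t'\ge0$ and
\begin{equation}\label{link}
B^{-1}R^2\le t-t'\le BR^2,\qquad B^{-1}R\le R'\le BR .
\end{equation}
\end{lem}

\begin{proof}
By scaling let $R=1$. Take $T$ large and a dyadic $\rho\sim T^{2q/b}$. Suppose that $a_{R'}(u(t'))<\eta$ whenever $t'\ge0$, $T^{-1}\le t-t'\le T$ and $\rho^{-1}\le R'\le\rho$. For $I=[t_1,t_2]\subset[0,t]$ write
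$$
Y_I=i\int_Ie^{i(t-t')\Delta}F(t')\,dt'=e^{i(t-t_2)\Delta}u(t_2)-e^{i(t-t_1)\Delta}u(t_1).
$$
In particular $\|Y_I\|_{\h}\les1$. Divide $[0,t]$ into three intervals, possibly empty, according to the size of $t-t'$.

\emph{The range $t-t'\le T^{-1}$.} Applying \eqref{holder} to $u$ and to a free solution gives $a_1(Y_I)\les T^{-b/(2q)}$.

\emph{The range $T^{-1}\le t-t'\le T$.} For $\rho^{-1}\le R'\le\rho$, H\"older's inequality and $6p/5\le q$ give $\|F\|_{L^{6/5}(\Omega_{R'})}\les a_{R'}(u)^p\le\eta^p$. By \eqref{basic} and \eqref{hs},
$$
\|F\|_{L^1(|x|<1/\rho)}\les\rho^{-1/2},\qquad\|F\|_{L^{q'}(|x|\ge\rho)}\les\rho^{-b/q}.
$$
The dispersive estimates in $L^6$, $L^\infty$ and $L^q$ therefore give
$$
a_1(Y_I)\les(\log T)^2\eta^p+T^{1/2}\rho^{-1/2}+T\rho^{-b/q}\les(\log T)^2\eta^p+T^{-1/2}.
$$

\emph{The range $t-t'\ge T$.} By the $L^{10}$ Strichartz estimate there is $\tau\in[0,T^{1/2}]$ with $\|e^{i\tau\Delta}Y_I\|_{L^{10}}\les T^{-1/20}$. A change of variables shows that
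$$
e^{i\tau\Delta}Y_I-Y_I=i\int_Ie^{i(t-t')\Delta}D_\tau F(t')\,dt'+i\int(\one_{I-\tau}-\one_I)(t')\,e^{i(t-t')\Delta}F(t'+\tau)\,dt' .
$$
By \eqref{lip}--\eqref{holder} we have $\|D_\tau F\|_{L^{30/29,\infty}}\les\tau^{1/5}$. So \eqref{disp} bounds the first integral in $L^{30,\infty}$ by $C\tau^{1/5}T^{-2/5}$, and the second in $L^{6,2}$ by $C\tau/T$. Each of these norms dominates $a_1$. Hence $a_1(Y_I)\les T^{-1/20}$.

Altogether,
$$
a_1\big(u(t)-e^{it\Delta}\vp\big)\les T^{-b/(2q)}+T^{-1/20}+(\log T)^2\eta^p .
$$
Choose $T=\eta^{-40q/b}$. Since $p>1$, the left side is at most $\eta/2$ for small $\eta$. This proves the lemma with $B=\max(T,\rho)$.
\end{proof}

Fix $\eta$ so small that Lemma \ref{back} holds and $C\eta^{p-1}\le\ve_0/2$, where $C$ is the constant in Lemma \ref{pot}. A \emph{chain} is a finite sequence of concentration points $(t_k,R_k)$ in which each point is related to the next by \eqref{link}.

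\begin{lem}\label{chain}
The lengths of chains are bounded by a constant.
\end{lem}

\begin{proof}
At a concentration point $(t,R)$, interpolation between $L^2$ and $L^6$ gives $\|u(t)\|_{L^2(\Omega_R)}\gtrsim R$. The local conservation of mass gives
$$
\Big|\frac d{dt}\|\zeta_\rho u\|_{L^2}^2\Big|\les\rho^{-1}\|\zeta_\rho u\|_{L^2}.
$$
Take $\rho$ to be a large multiple of $R$. It follows that for each $\Gamma\ge1$ there is $C_\Gamma$ such that
\begin{equation}\label{mass}
\int_{|x|\le C_\Gamma R}|u(t')|^2\,dx\ge C_\Gamma^{-1}R^2\qquad\text{if }|t'-t|\le\Gamma R^2 .
\end{equation}

Given a chain, put $I_k=[t_{k+1},t_k]$. A \emph{block} is a union $J$ of consecutive intervals $I_k$. Let $R_J$ be the largest of the corresponding $R_k$. By \eqref{mass} with $\Gamma=B$ and Proposition \ref{mor},
$$
C_B^{-3}|J|\le\int_J\int_{|x|\le C_BR_J}\frac{|u|^2}{|x|^2}\les4^LC_B^2R_J^2+\frac{|J|}L .
$$
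Fixing $L$ large, we find a constant $\Gamma$ such that every block satisfies
\begin{equation}\label{block}
B^{-1}R_J^2\le|J|\le\Gamma R_J^2 .
\end{equation}
In particular, $J$ contains an interval $I_k$ with $|I_k|\ge\ve|J|$, where $\ve=(B\Gamma)^{-1}$.

Remove from a block $J$ all $I_k$ with $|I_k|\ge\ve|J|/2$. At least one and at most $2/\ve$ intervals are removed. The others form at most $2/\ve+1$ blocks, each of length at most $|J|/2$ by the preceding paragraph. Start with the whole chain and repeat this operation on each new block. It suffices to bound the number of generations.

Let $J_1\supset\dots\supset J_m$ be blocks from successive generations, and take $t_*\in J_m$. Put $\rho_j=C_\Gamma(B|J_j|)^{1/2}$, so that $\rho_{j+1}^2\le\rho_j^2/2$. By \eqref{mass}, \eqref{block} and Hardy's inequality,
$$
m\les\sum_{j=1}^m\rho_j^{-2}\int_{|x|\le\rho_j}|u(t_*)|^2\,dx\le2\int\frac{|u(t_*)|^2}{|x|^2}\,dx\les1 .\qedhere
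$$
\end{proof}

\begin{cor}\label{control}
The solution $u$ is controlled on $\R$ by a function $\Lambda$ with $\|\Lambda\|_{L^1}\les1$.
\end{cor}

\begin{proof}
By Lemmas \ref{back} and \ref{chain}, every concentration point with $t\ge0$ starts a chain of bounded length that ends at a point where $a_R(e^{it\Delta}\vp)\ge\eta/2$. By Lemma \ref{cells}, these endpoints lie in boundedly many cells. The relation \eqref{link} connects any cell to boundedly many others. Using time reversal for $t\le0$, we conclude that only boundedly many cells $I\times\{R\}$ contain concentration points.

Let $\Lambda=C_1\sum R^{-2}\one_I$, where the sum runs over these cells. If $\Lambda(t)=0$, use \eqref{pot1}. Otherwise use \eqref{pot2}, with $R_0$ the least $R$ that contributes at time $t$. Since $\Lambda(t)R_0^2\ge C_1$, a large constant $C_1$ gives the result.
\end{proof}

\subsection{Regularity in time}
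Define
$$
z=u-(-\Delta)^{-1}F,\qquad d(\tau)=\|D_\tau u\|_{X(\R)} .
$$

\begin{prop}\label{bounds}
We have
\begin{equation}\label{final}
\sup_{\tau>0}\tau^{-1/2}d(\tau)+\sum_NN^2\sup_t\|P_Nz(t)\|_{L^2}^2+\|u\|_{L^{10}_{t,x}}\les1 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: time differences.} The function $\Lambda+\Lambda(\cdot+\tau)$ controls both $u$ and $u(\cdot+\tau)$. Lemma \ref{diff} and \eqref{holder} give
\begin{equation}\label{dinf}
d(\tau)\les\inf_t\|D_\tau u(t)\|_{L^2}\les\tau^{1/2}.
\end{equation}
For $0<\tau\le T$ the spatial Fourier transform satisfies
$$
\int_0^T|D_\tau\hat u(t,\xi)|^2dt\le\min\Big(4\int_0^{2T}|\hat u|^2dt,\ \tau^2\int_0^{2T}|\hat u_t|^2dt\Big).
$$
Bound the squared infimum in \eqref{dinf} by the average over $[0,T]$, and split the $\tau$ integral at $|\xi|^{-2}$. This gives
$$
\int_0^Td(\tau)^2\frac{d\tau}{\tau^2}\les\frac1T\int_0^{2T}\big(\|u\|_{\h}^2+\|u_t\|_{\dot H^{-1}}^2\big)dt\les1
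$$
uniformly in $T$. Since $d(\sigma)\le d(\sigma')+d(\sigma+\sigma')$, we have $\sup_{0<\sigma\le\tau}d(\sigma)\le\frac2\tau\int_\tau^{3\tau}d$. Hence
\begin{equation}\label{alpha}
\alpha_N:=N\sup_{0<\tau\le N^{-2}}d(\tau)\qquad\text{satisfies}\qquad\sum_N\alpha_N^2\les1 .
\end{equation}

Let $\mathcal A_Mu(t)$ be the average of $u$ over $[t,t+M^{-2}]$. The operator $\mathcal A_M$ maps $L^{10/3}_{t,x}$ to $L_t^\infty L_x^{10/3}$ with norm at most $M^{3/5}$. Moreover,
$$
(\mathcal A_M-\mathcal A_{2M})u=\frac14\sum_{j=0}^3\mathcal A_{2M}D_{j/(4M^2)}u .
$$
Sum this over dyadic $M\ge N$, and write $D_\tau u=D_\tau(u-\mathcal A_Nu)+\mathcal A_ND_\tau u$. We obtain
\begin{equation}\label{supD}
\sup_t\|D_\tau u(t)\|_{L^{10/3}}\les\sum_{M\ge N}M^{-2/5}\alpha_M\qquad(0<\tau\le N^{-2}).
\end{equation}

\emph{Step 2: estimates for $z$.} The equation reads $iu_t=-\Delta z$. Averaging it over $[t,t+N^{-2}]$ gives
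$$
z=iN^2(-\Delta)^{-1}D_{N^{-2}}u-N^2\int_0^{N^{-2}}\big(D_\tau u-(-\Delta)^{-1}D_\tau F\big)\,d\tau .
$$
By Bernstein's inequality, \eqref{lip} and \eqref{basic},
\begin{align*}
\|P_N(-\Delta)^{-1}D_\tau F\|_{L^6}&\les\|D_\tau F\|_{L^{6/5,2}}\les\|D_\tau u\|_{L^{6,2}},\\
\|P_N(-\Delta)^{-1}D_\tau F\|_{L^2}&\les N^{-3/5}\|D_\tau F\|_{L^{30/29,\infty}}\les N^{-3/5}\|D_\tau u\|_{L^{10/3}}.
\end{align*}
Together with \eqref{supD} these imply
$$
N\|P_Nz\|_{L_t^2L_x^6}+N\sup_t\|P_Nz(t)\|_{L^2}\les\sum_{M\ge N}(N/M)^{2/5}\alpha_M .
$$
The right side is square summable by \eqref{alpha}. This bounds the second term of \eqref{final}. By interpolation, Bernstein's inequality and Littlewood--Paley theory, it also gives
$$
\|z\|_{L^{10}_{t,x}}^2\les\sum_NN^2\|P_Nz\|_{L_t^{10}L_x^{30/13}}^2\les1 .
$$

\emph{Step 3: return to $u$.} Split $U[u]=U_1+U_2$, where $U_2=U[u]\one_{\{U[u]\le\Lambda\}}$. Then $\|U_1\|_{L^{3/2,\infty}}\le\ve_0$, and \eqref{basic} gives $\|U_2\|_{L^{5/3}}\les\Lambda^{1/10}$. The operator $(-\Delta)^{-1}$ maps $L^{30/23,10}$ to $L^{10}$, so
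$$
\|u(t)\|_{L^{10}}\le\|z(t)\|_{L^{10}}+C_0\ve_0\|u(t)\|_{L^{10}}+C\Lambda(t)^{1/10}\|u(t)\|_{L^6}
$$
with $C_0$ absolute. The middle term is finite because $u(t)\in H^2$, and we absorb it. Taking the $L_t^{10}$ norm completes the proof.
\end{proof}

\section{Scattering: Proof of Theorems \ref{thm1} and \ref{thm2}}

\subsection{Existence and uniqueness}
Choose $\delta>0$ with $E_g(\vp)\le(1-2\delta)m_\kappa$. Take $\vp_k\in C_c^\infty(\R^3\setminus\{0\})\cap\HH$ converging to $\vp$ in $\h$, and finite $n_k\to\infty$ with $n_k\ge\|U[\vp_k]\|_{L^\infty}$. Then $E_{n_k}(\vp_k)=E_g(\vp_k)$, and \eqref{sub} holds for large $k$. Let $u_k$ be the corresponding solutions of \eqref{trunc}.

By \eqref{holder} and the theorems of Rellich and Arzel\`a--Ascoli, a subsequence converges to some $u$ in $C_{loc}(\R;L^2_{loc})$. For every $t$ we have $u_k(t)\rightharpoonup u(t)$ in $\h$. The nonlinearities at time $t$ converge locally in measure and are bounded in $L^{6/5,2}$, so they converge weakly in $\dot H^{-1}$. Thus $u$ is a weak solution of \eqref{main}. By lower semicontinuity it satisfies $\|u(t)\|_{\h}^2\le(1-\delta)y_\kappa$ and \eqref{final}.

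We claim that
\begin{equation}\label{F0}
F\in C(\R;\dot H^{-1}),\qquad\lim_{|t|\to\infty}\|F(t)\|_{\dot H^{-1}}=0 .
\end{equation}
Let $\ve>0$. By Lemma \ref{cells}, $a_R(u(t))<\ve$ outside finitely many cells. So \eqref{pot1} gives $\|F(t)\|_{L^{6/5,2}}\les\ve^{p-1}$ for large $|t|$. It gives the same bound for all $t$ outside a fixed annulus $\{\rho^{-1}\le|x|\le\rho\}$. On that annulus, \eqref{holder} shows that $F$ is continuous in time with values in $L^{q'}\subset L^{6/5,2}$. This proves \eqref{F0}.

By \eqref{F0} and \eqref{holder}, each $P_Nz$ belongs to $C(\R;\h)$. By \eqref{final}, the series $\sum_NP_Nz$ converges in $\h$ uniformly in $t$. Hence $z$ and $u$ belong to $C(\R;\HH)$. Uniqueness is Corollary \ref{uniq}.

\subsection{Scattering}
Fix $N$ and let $\tau=N^{-2}$. By \eqref{final}, \eqref{lip} and \eqref{basic}, $D_\tau F\in L_t^2L_x^{6/5,2}$. So \eqref{str} shows that $e^{-it\Delta}D_\tau u(t)$ converges in $L^2$ as $t\to\pm\infty$. On the other hand,
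$$
D_\tau u(t)=(e^{i\tau\Delta}-1)u(t)+i\int_0^\tau e^{i(\tau-\sigma)\Delta}F(t+\sigma)\,d\sigma ,
$$
and the integral tends to zero in $\dot H^{-1}$ by \eqref{F0}. The symbol $e^{-i\tau|\xi|^2}-1$ is bounded away from zero for $N/2\le|\xi|\le2N$. Therefore $e^{-it\Delta}P_Nu(t)$ converges in $\h$.

By \eqref{F0}, $u(t)-z(t)\to0$ in $\h$. Thus $e^{-it\Delta}P_Nz(t)$ converges for each $N$. Since $\sum_NP_Nz$ converges uniformly in $t$, both $e^{-it\Delta}z(t)$ and $e^{-it\Delta}u(t)$ converge in $\h$.

\subsection{Energy conservation and continuous dependence}
Suppose that $v_k\rightharpoonup v$ in $\HH$ and $\|v_k\|_{\h}^2\le(1-\delta)y_\kappa$. The Brezis--Lieb lemma \cite{bl} gives $\int g(|v_k|^q-|v|^q-|v_k-v|^q)\to0$, and the kinetic energy splits in the same way. Applying \eqref{coer} to $v_k-v$, we get
\begin{equation}\label{BL}
E_g(v_k)\ge E_g(v)+\frac{p_0}q\|v_k-v\|_{\h}^2+o(1).
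\end{equation}
Since $E_g(u_k(t))\le E_{n_k}(u_k(t))=E_g(\vp_k)$, it follows that $E_g(u(t))\le E_g(\vp)$. In particular $u(t)$ satisfies the hypotheses on the data. Solving from time $t$ and using uniqueness gives the reverse inequality.

Finally, let $\vp^j\to\vp$ in $\HH$. For large $j$, the solutions $u^j$ of \eqref{main} constructed above satisfy the same bounds with a common $\delta$. The compactness and continuity arguments above apply to any subsequence, and uniqueness identifies the limit as $u$. Hence $u^j(t_j)\rightharpoonup u(t)$ whenever $t_j\to t$. Since $E_g(u^j(t_j))=E_g(\vp^j)\to E_g(u(t))$, \eqref{BL} shows that this convergence is strong. Thus $u^j\to u$ in $C(I;\h)$ for compact $I$. The proof of both theorems is complete.\qed

\section{Appendix}

We prove the pointwise inequality used for Proposition \ref{key}.

\begin{lem}\label{elem}
Let $1<p\le3$, $r\ge0$ and $y\in\R$. Put $\alpha=(|y|-r/2)_+$ and $\phi=\frac12(r^3-3r)_+$. Then
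$$
S:=r^p(y-r)_+-\phi y-\tfrac32\alpha^2\le\tfrac1{18}(r^3-1)_+^2 .
$$
\end{lem}

\begin{proof}
If $r^2\le3$, then $\phi=0$ and $r^p\le3r$. Hence $S\le3r(\alpha-r/2)_+-\frac32\alpha^2\le0$.

Let $r^2>3$, so that $r^p\le r^3$. If $y\le r$, then
$$
S\le\phi\Big(\alpha+\frac r2\Big)-\frac32\alpha^2\le\frac{\phi^2}6+\frac{\phi r}2=\frac{r^6-9r^2}{24}.
$$
If $y>r$, then $y=\alpha+r/2$, and maximizing in $\alpha$ gives
$$
S\le\frac{(r^3-\phi)^2}6-\frac{r^4}2-\frac{\phi r}2=\frac{r^6-12r^4+27r^2}{24}\le\frac{r^6-9r^2}{24}.
$$
It remains to note that $4(r^3-1)^2-3(r^6-9r^2)=(r^3-4)^2+27r^2-12>0$.
\end{proof}

\end{document}
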